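\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\def\Remarks{\medskip\noindent\textbf{Remarks.}\ }

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\newcommand{\Db}{\operatorname{Diff}_b}
\newcommand{\RR}{\mathbb R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bA}{\mathbf A}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\one}{\mathbf 1}

\title{The Hawking effect for non-Killing horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hawking radiation of a stationary black hole whose horizon need not be a Killing horizon. The surface gravity $\kappa$ may vary, and the generators may drift along the horizon, provided that they separate at a rate less than $\kappa/2$. For Dirac fields in any Hadamard state, the radiation at frequency $\omega$ converges to the density matrix $(1+\exp(2\pi\kappa^{-1}(\omega-L)))^{-1}$, where $L$ generates transport along the generators. If no null geodesic of zero energy is trapped, we also prove asymptotic completeness at the horizon. The Bose version of the formula holds for Klein--Gordon fields under an additional local decay assumption. The formula gives a local temperature when there is no drift, an averaged temperature for planar vortices, and no discrete modes at all for a generic drift on a sphere.
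\end{abstract}

\maketitle

\section{Introduction}

This paper concerns quantum fields outside a stationary black hole with no further symmetry. We compute the radiation which the horizon emits at late times, and we decide in what sense this radiation has a temperature.

Hawking's temperature $\kappa/2\pi$ \cite{hawking} is defined for Killing horizons, on which the surface gravity $\kappa$ is constant. The acoustic black holes of Unruh \cite{unruh} are not subject to the Einstein equations. Their horizons are in general not Killing horizons and $\kappa$ is a function \cite{visser}. The same happens in modified gravity. Cropp, Liberati and Visser \cite{clv} showed that the usual definitions of $\kappa$ then disagree with one another. Del Porro and Mazza \cite{dpm} recently argued by the tunnelling method, in axial symmetry, that the temperature depends on the point of emission. To our knowledge, the late time radiation of such a horizon has not been derived from the field equation.

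\subsection{Main results}
Let $(\Sigma,h)$ be a complete Riemannian manifold of dimension $n\geq2$ and let $v$ be a bounded smooth vector field on $\Sigma$. On $\RR_t\times\Sigma$ we consider the metric
\[
g=-dt^2+h(dx-v\,dt,\,dx-v\,dt).
\]
Every stationary metric with spacelike level sets of $t$ has this form up to a conformal factor, and that factor only changes the potentials in the equations below.

The exterior is an open set $\Sigma_+\subset\Sigma$ with compact smooth boundary $S$, and $\Sigma_-:=\Sigma\setminus\overline{\Sigma}_+$. Let $r$ be a defining function of $S$, positive in $\Sigma_+$, and put $c:=|dr|_h$. We assume that $\RR\times S$ is a future horizon, that is, $vr+c=0$ on $S$. The \emph{surface gravity} $\kappa\in C^\infty(S)$ and the \emph{drift} $X$ are defined by
\begin{equation}\label{kappa}
vr+c=\kappa r+O(r^2),\qquad X:=\text{the tangential part of }v|_S.
\end{equation}
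The generators of the horizon are the integral curves of $\partial_t+X$. We write $dy$ for the area measure of $S$, and $D=-i\partial$.

A \emph{Dirac Hamiltonian} is a symmetric first order differential operator $H$, on a Hermitian bundle $\mathcal E$ over $\Sigma$, with principal symbol
\[
\sigma(H)(x,\zeta)=v\cdot\zeta+\gamma(\zeta),\qquad\gamma(\zeta)^2=|\zeta|_h^2 .
\]
Masses and external fields are allowed. The operator $H$ is essentially self-adjoint and $U(t):=e^{-itH}$ has finite speed of propagation \cite{chernoff}. The two-point function of a state is an operator $0\leq\Gamma\leq1$ on $L^2(\Sigma;\mathcal E)$. The occupation number of the mode $f$ at time $t$ is $\langle\Gamma(t)f,f\rangle$, where $\Gamma(t):=U(t)\Gamma U(-t)$.

Let $\Pi$ be a pseudodifferential operator with principal symbol $\frac12(1-\gamma(\zeta)/|\zeta|)$. We call $\Gamma$ \emph{regular} if $\chi(\Gamma-\Pi)\chi$ is compact for some cutoff $\chi$ equal to $1$ near $S$. Hadamard states are regular; see \cite{gs}.

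Let $F\subset\mathcal E|_S$ be the eigenbundle on which $\gamma(dr)=c$. In \S\ref{wo} we associate to $H$ an operator on sections of $F$,
\begin{equation}\label{L}
L=-i\big(\nabla_X+\tfrac12\Div X\big)+b,
\end{equation}
where $\nabla$ is a unitary connection and $b$ is a Hermitian endomorphism. The radiation is described by the self-adjoint operators
\begin{equation}\label{Kom}
K_\omega:=\kappa^{-1}(\omega-L)\quad\text{on}\quad\hh:=L^2(S,\kappa\,dy;F),\qquad\omega\in\RR.
\end{equation}

\begin{theo}\label{t1}
Suppose that \textup{(A1)} and \textup{(A2)} of \S\ref{ass} hold. There are a closed $U(t)$-invariant subspace $\mathcal H_S\subset L^2(\Sigma;\mathcal E)$ and a linear map
\[
\bA:L^2(\Sigma_+;\mathcal E)\to L^2(\RR_\omega;\hh)
\]
with the following properties. Here $f\in L^2(\Sigma_+;\mathcal E)$, and $f^\perp$ is the component of $f$ orthogonal to $\mathcal H_S$.
\begin{enumerate}
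\item We have $\|\bA f\|^2+\|f^\perp\|^2=\|f\|^2$ and $\bA U(-s)f=e^{i\omega s}\bA f$ for $s\geq0$. The functions $e^{-i\omega s}\bA f$ are dense in $L^2(\RR;\hh)$.
\item For every regular $\Gamma$, as $t\to+\infty$,
\begin{equation}\label{main}
\langle\Gamma(t)f,f\rangle=\int_\RR\Big\langle\frac{1}{1+e^{2\pi K_\omega}}\bA f,\bA f\Big\rangle_{\hh}d\omega
+\langle\Gamma(t)f^\perp,f^\perp\rangle+o(1).
\end{equation}
\item Suppose that \textup{(A3)} also holds and that $f$ is orthogonal to the eigenfunctions of $H$ supported in $\overline\Sigma_+$. Then $f^\perp$ comes from infinity: for every $\chi\in C_c^\infty(\Sigma)$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\|\chi U(-s)f^\perp\|^2\,ds=0.
\]
\item If in addition $\overline\Sigma_+$ is compact, then $f^\perp=0$ in \textup{(3)}. The eigenvalues with eigenfunctions supported in $\overline\Sigma_+$ are then discrete, and each has finitely many independent such eigenfunctions.
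\end{enumerate}
\end{theo}

There is a large mathematical literature on the Hawking effect. Fredenhagen and Haag \cite{fh} derived it in spherical symmetry from the Hadamard condition at the horizon, and we follow their formulation. Collapse models were treated by Bachelot \cite{bachelot}, by H\"afner \cite{hafner} for fermions on Kerr--Newman spacetimes, and by Drouot \cite{drouot}. The Unruh state was constructed in \cite{dmp,ghw,hk}, and convergence to it on Schwarzschild spacetime is argued in \cite{gms}. G\'erard \cite{hhi} constructed the Hartle--Hawking--Israel state on a general class of stationary spacetimes. In all of these works the horizon is a Killing horizon.

The closest work without that assumption is due to Eskin \cite{eskin1,eskin2}. For planar acoustic black holes he computed particle numbers of special wave packets, which are prescribed at the initial time and shrink to the horizon. His approximate eikonal equation is the two-dimensional case of the transport equation in \S\ref{te}. Theorem \ref{t1} concerns the late time limit of an arbitrary fixed mode, in every dimension.

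To compare \eqref{main} with the usual formula, consider a Kerr black hole. Then $\kappa$ is constant and $L$ is the angular velocity $\Omega$ times the axial angular momentum. The eigenvalues of $K_\omega$ are $(\omega-m\Omega)/\kappa$, and \eqref{main} contains the Fermi factor $(1+e^{2\pi(\omega-m\Omega)/\kappa})^{-1}$. The greybody factors are contained in $\bA$. In general $\kappa$ and $L$ do not commute, and \eqref{Kom} says how they have to be combined.

We turn to bosons. Let $V$ be a smooth real function on $\Sigma$ and put
\[
P:=-\Box_g+V=(\partial_t+v+\Div v)(\partial_t+v)-\Delta_h+V.
\]
The Cauchy data of a solution are $\mathbf u=(u_0,u_1):=(u,(\partial_t+v)u)$, and their charge is $q(\mathbf u):=i\int(\bar u_0u_1-\bar u_1u_0)$. A state assigns to $\mathbf u$ a particle number $\mathcal N(\mathbf u)$, which is a nonnegative quadratic form. With $\langle D\rangle:=(1-\Delta_h)^{1/2}$, we call the state \emph{regular} if, for data supported in any fixed compact set,
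\begin{equation}\label{regb}
\mathcal N(\mathbf u)=\tfrac12\big\|\langle D\rangle^{\frac12}u_0-i\langle D\rangle^{-\frac12}u_1\big\|^2+\text{a compact form on }H^{\frac12}\times H^{-\frac12}.
\end{equation}
Again Hadamard states are regular; see \cite{gw}. The particle number of a mode $u$ after time $s$ is $\mathcal N(\mathbf u(-s))$. In \eqref{L} and \eqref{Kom} we now take the trivial line bundle and $L=-i(X+\frac12\Div X)$.

\begin{theo}\label{t2}
Suppose that \textup{(A1)--(A4)} hold. Let $Pu=0$, with $\mathbf u(0)$ smooth and compactly supported in $\Sigma_+$. There is $\bA u\in L^2(\RR;\hh)$ such that, for every regular state and every $\chi\in C_c^\infty(\Sigma)$ equal to $1$ near $S$,
\begin{align*}
\lim_{s\to+\infty}q(\chi\mathbf u(-s))&=\int_\RR\langle2K_\omega\bA u,\bA u\rangle_\hh\,d\omega,\\
\lim_{s\to+\infty}\mathcal N(\chi\mathbf u(-s))&=\int_\RR\Big\langle\frac{2K_\omega}{e^{2\pi K_\omega}-1}\bA u,\bA u\Big\rangle_\hh d\omega.
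\end{align*}
The integrands are understood as quadratic forms. If $\overline\Sigma_+$ is compact, then $\chi$ can be omitted.
\end{theo}

In both theorems, a mode with a definite occupation number is an eigenfunction of $K_\omega$. If the eigenvalue is $k(\omega)$, its temperature is $1/(2\pi k'(\omega))$. The last theorem describes these modes in terms of the flow $\Phi_t$ of $X$.

\begin{theo}\label{t3}
Suppose that $\kappa>0$ and let $L$ be of the form \eqref{L}.
\begin{enumerate}
\item The operator $(1+e^{2\pi K_\omega})^{-1}$ acts pointwise on $S$ if and only if $X=0$. In that case the temperature at $y$ is $\kappa(y)/2\pi$.
\item Suppose that $K_\omega\varphi_\omega=k(\omega)\varphi_\omega$, with $\varphi_\omega\neq0$ continuous in $\omega$ on an interval. Then $|\varphi_\omega|^2dy$ is invariant under $\Phi_t$, and the temperature is
\[
\frac1{2\pi k'(\omega)}=\frac1{2\pi}\,\frac{\int_S\kappa|\varphi_\omega|^2dy}{\int_S|\varphi_\omega|^2dy}.
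\]
\item Suppose that $S$ is a circle and $X$ has no zeros, and let $\bar\kappa$ be the time average of $\kappa$ along $\Phi_t$. Then $K_\omega$ has discrete spectrum $(\omega-\omega_m)/\bar\kappa$, where $\omega_m$ are the eigenvalues of $L$. All modes have temperature $\bar\kappa/2\pi$.
\item If the nonwandering set of $\Phi_t$ has measure zero, then for every $\omega$ the spectrum of $K_\omega$ is purely absolutely continuous and equal to $\RR$.
\end{enumerate}
\end{theo}

\Remarks
1. By Peixoto's theorem \cite{peixoto}, (4) applies to an open dense set of drifts on a two-sphere. Such a horizon has no modes with a definite occupation number.

\noindent
2. Suppose that the flow is axisymmetric and $X=\Omega(\vartheta)\partial_\phi$. On scalar functions with azimuthal number $m$, $K_\omega$ is multiplication by $(\omega-m\Omega(\vartheta))/\kappa(\vartheta)$. This agrees with the local temperature of \cite{dpm}. A drift in $\vartheta$ with isolated zeros falls under (4) instead.

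\noindent
3. The last pairing in \eqref{main} is the radiation sent in by the initial state. Suppose that $\Gamma_{\inn}$ is bounded, commutes with $U(t)$, and satisfies $\langle(\Gamma-\Gamma_{\inn})u_j,u_j\rangle\to0$ for all bounded sequences which tend to $0$ in $L^2_{\rm loc}$. In the situation of Theorem \ref{t1}(3), that pairing then converges in the mean to $\langle\Gamma_{\inn}f^\perp,f^\perp\rangle$.

\subsection{Assumptions}\label{ass}
Put $\ell_t(y):=\int_0^t\kappa(\Phi_sy)\,ds$. The first two assumptions concern only the horizon.
\begin{itemize}
\item[(A1)] The function $r$ can be chosen so that $\kappa>0$. We fix such a choice.
\item[(A2)] There is $0<\theta<\frac12$ such that $|d\Phi_t(y)|\leq Ce^{\theta\ell_t(y)}$ for all $t\geq0$, $y\in S$.
\end{itemize}
Replacing $r$ by $e^\psi r$ adds $X\psi$ to $\kappa$, so it changes $\ell_t$ by a bounded amount. Assumption (A2) holds whenever $d\Phi_t$ grows subexponentially, in particular on Killing horizons. It makes diffraction along the horizon negligible. We make no claim when it fails.

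The third assumption excludes trapping at zero energy, as in \cite{ik}. Null geodesics of nonzero energy may be trapped.
\begin{itemize}
\item[(A3)] The set $\{x\in\overline\Sigma_+:|v(x)|\geq1\}$ is compact. Every null geodesic which meets $\RR\times\overline\Sigma_+$ and is orthogonal to $\partial_t$ approaches $\RR\times S$ as $t\to-\infty$.
\end{itemize}
For bosons, superradiance can produce growing solutions, so a stability assumption is needed. It is used only in Theorem \ref{t2}.
\begin{itemize}
\item[(A4)] There is $N$ such that $\int_{-\infty}^0\|\chi u(t)\|_{H^{-N}}dt<\infty$ for all $\chi\in C_c^\infty(\Sigma)$ and all solutions $u$ as in Theorem \ref{t2}.
\end{itemize}
By conservation of $q$, (A4) follows from an integrable forward decay rate of local energy, with any finite loss of derivatives. For such estimates on stationary perturbations of Schwarzschild--de Sitter spacetime, see \cite{vasy,hintz}.

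Along a causal curve near $S$ we have $dr/dt\leq vr+c=O(|r|)$. Hence solutions supported in $\overline\Sigma_+$ stay there in the past, and solutions supported in $\overline\Sigma_-$ stay there in the future.

\subsection{Examples}
1. Let $\Sigma=\RR^2$, with polar coordinates $(R,\vartheta)$, and let $v=v^R\partial_R+v^\vartheta\partial_\vartheta$. Suppose that $v^R=-1$, $\partial_Rv^R>0$ and $v^\vartheta\neq0$ on $S=\{R=1\}$. Then $d\Phi_t$ is bounded, and (A1), (A2) hold. This vortex needs no symmetry, and it radiates at the single temperature
\[
\frac1{2\pi}\oint\frac{\partial_Rv^R}{v^\vartheta}\,d\vartheta\Big/\oint\frac{d\vartheta}{v^\vartheta}.
\]

2. Let $\Sigma=\RR^3$ and $v=-R^{-1/2}\partial_R$ for $R\geq\frac12$. This is Schwarzschild spacetime, with $S=\{R=1\}$. Add to $v$ any compactly supported, $C^2$-small vector field which is tangent to $S$. In general $\kappa$ is no longer constant, and the drift can be any small vector field on $S$. Assumptions (A1) and (A2) are clear, and (A3) is checked after Lemma \ref{geod}.

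\subsection{Organization of this paper}
In \S\ref{pre} we introduce norms which measure conormal regularity at $S$. In \S\ref{te} we study the transport equation on the horizon and find the operators $K_\omega$. In \S\ref{wo} we construct the wave operator and prove \eqref{main}. In \S\ref{pe} we prove an estimate for a perturbed transport equation. It gives asymptotic completeness in \S\ref{ac} and Theorem \ref{t2} in \S\ref{kg}. Theorem \ref{t3} is proved in \S\ref{temp}.

The conormal bundle of the horizon is a radial set, as in the work of Melrose \cite{melrose} and Vasy \cite{vasy}. Our norms are a case of the module regularity of Hassell, Melrose and Vasy \cite{hmv}. The scheme of \S\ref{ac} is that of Enss \cite{enss}. When $S$ is a circle, the transport model and its Gamma function multiplier also occur at hyperbolic cycles of operators of order zero \cite{cdvsr,wang}.

\section{Preliminaries}\label{pre}

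The flow of $\nabla r/c^2$ identifies a collar of $S$ with $\{|r|\leq r_0\}\subset Y:=\RR_r\times S$. We put $Y_+:=\{r>0\}$, pull $F$ back to $Y$, and use the measure $dr\,dy$. Covectors are written $\zeta=\xi\,dr+\eta$, so that $|\zeta|^2=c^2\xi^2+|\eta|^2$. Put
\[
\Lambda:=\{r=0,\ \eta=0,\ \xi\neq0\}.
\]
Choose vector fields $Z_j$, $j\geq1$, which span $TS$, and put $M_0:=rD_r$, $M_j:=-i\nabla_{Z_j}$. The symbols $\mu_j$ of these operators are scalar, and their common zero set in $T^*Y\setminus0$ is $\Lambda$. We measure the distance to $\Lambda$ by
\[
\rho^2:=\sum_{j\geq0}\mu_j^2\Big/\Big(\xi^2+\sum_{j\geq1}\mu_j^2\Big).
\]
Let $\Db^m$ be the space of sums of products of at most $m$ of the $M_j$, with smooth coefficients. Summing over words $\alpha$, put
\[
\|\varphi\|_m^2:=\sum_{|\alpha|\leq m}\|M^\alpha\varphi\|^2 .
\]

Elements of $\Psi^a$ are classical pseudodifferential operators of order $a$; see \cite{hormander}. Unless stated otherwise, their kernels are compactly supported in the collar. Since $[M_j,\Psi^a]\subset\Psi^a$, the factors in $\Psi^a\Db^m$ can be written in either order, and elements of $\Psi^0$ are bounded for $\|\cdot\|_m$. By Taylor's formula near $\Lambda$ and ellipticity away from $\Lambda$,
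\begin{equation}\label{taylor}
R\in\Psi^a,\quad\sigma(R)|_\Lambda=0\quad\Longrightarrow\quad R\in\Psi^{a-1}\Db^1 .
\end{equation}
In the same way, a symbol of degree $a$ which vanishes to second order on $\Lambda$ has the form $\sum r_{jk}\mu_j\mu_k$, with $r_{jk}$ of degree $a-2$.

\begin{lemm}\label{symb}
Let $R\in\Psi^1$ and write $\sigma(R)|_\Lambda=p(y)\xi+p'(y)|\xi|$. For $\varphi$ supported in the collar,
\[
\|R\varphi-pD_r\varphi-p'|D_r|\varphi\|\leq C\|\varphi\|_1 .
\]
If $\|R\varphi\|\leq C\|\varphi\|_2$ for all such $\varphi$, then $\sigma(R)|_\Lambda=0$, and so $\|R\varphi\|\leq C\|\varphi\|_1$.
\end{lemm}

\begin{proof}
Put $T:=(1+D_r^2+\nabla^*\nabla)^{1/2}$, where $\nabla$ acts on $S$. By the joint spectral theorem,
\[
\|(T-|D_r|)\varphi\|\leq\|(1+\nabla^*\nabla)^{1/2}\varphi\|\leq C\|\varphi\|_1 .
\]
The symbol of $R-pD_r-p'T$ vanishes on $\Lambda$, and $T$ is smoothing off the diagonal. The first claim now follows from \eqref{taylor}.

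For the second, put $\varphi_\tau(r,y):=\tau^{1/2}\varphi(\tau r,y)$. Then $\|\varphi_\tau\|_2$ does not depend on $\tau$, while $\|(pD_r+p'|D_r|)\varphi_\tau\|$ is proportional to $\tau$. Letting $\tau\to\infty$ gives $p=p'=0$.
\end{proof}

\section{Transport equation}\label{te}

Let $L$ be any operator of the form \eqref{L}. On $Y$ we put
\[
K:=\tfrac12(rD_r+D_rr),\qquad H_\beta:=\kappa K+L+i\beta\kappa,\qquad U_0(t):=e^{-itH_0}.
\]
The group $U_0$ is unitary transport along $\kappa r\partial_r+X$:
\begin{equation}\label{U0}
(U_0(-s)w)(r,y)=T_s(y)\,w(e^{\ell_s(y)}r,\Phi_sy).
\end{equation}
Here $T_s(y)$ is a positive multiple of a unitary map. The group commutes with $K$, with $\one_{r>0}$ and with $\one_{D_r<0}$. As $s\to+\infty$, $U_0(-s)w$ concentrates at $r=0$. We have
\begin{equation}\label{conj}
D_rH_1=H_0D_r,\qquad|D_r|^\beta H_{\beta+\beta'}=H_{\beta'}|D_r|^\beta .
\end{equation}
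Put $V(s):=e^{isH_1}=e^{-\ell_s}U_0(-s)$, so that $D_rV(s)=U_0(-s)D_r$.

\begin{lemm}\label{decay}
There is $\delta>0$ such that $\|V(s)\varphi\|_m\leq Ce^{-\delta s}\|\varphi\|_m$ for $s\geq0$ and $m=0,1,2$.
\end{lemm}

\begin{proof}
By (A1), $\int_0^se^{a\ell_{s'}}ds'\leq C_ae^{a\ell_s}$ for $a>0$. The second variation equation and (A2) give
\[
|\nabla^2\Phi_s|\leq C\int_0^se^{\theta(\ell_s-\ell_{s'})}e^{2\theta\ell_{s'}}ds'\leq Ce^{2\theta\ell_s}.
\]
Hence $|\nabla^j\ell_s|\leq Ce^{j\theta\ell_s}$ for $j=1,2$. The map $T_s$ solves a linear differential equation along $\Phi_s$, whose coefficient has scalar Hermitian part. Differentiating this equation gives $|\nabla^jT_s|\leq Ce^{j\theta\ell_s}|T_s|$. By \eqref{U0} we obtain the pointwise bound
\[
|M^\alpha V(s)\varphi|\leq Ce^{(|\alpha|\theta-1)\ell_s}\sum_{|\alpha'|\leq|\alpha|}|U_0(-s)M^{\alpha'}\varphi|,\qquad|\alpha|\leq2.
\]
Since $U_0$ is unitary, we can take $\delta=(1-2\theta)\min\kappa$.
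\end{proof}

The eigenvalues of $\sigma(H)$ are $v\cdot\zeta\pm|\zeta|$. Near $\Lambda$ we write them as
\[
p_\out:=v\cdot\zeta+\sgn(\xi)|\zeta|,\qquad p_\inn:=v\cdot\zeta-\sgn(\xi)|\zeta|.
\]
On $\Lambda$ we have $p_\out=0$ and $p_\inn=-2c\xi$. The symbol of $H_0$ is $p_0=\kappa r\xi+X\cdot\eta$. By \eqref{kappa},
\begin{equation}\label{e}
e:=p_\out-p_0\quad\text{vanishes to second order on }\Lambda .
\end{equation}
Let $\mathcal Z$ be the subset of the cosphere bundle over $\overline\Sigma_+$ on which one of $v\cdot\zeta\pm|\zeta|$ vanishes. Only one of them vanishes at a given point, and we flow by its Hamilton vector field. The trajectories project to the null geodesics orthogonal to $\partial_t$.

\begin{lemm}\label{geod}
Under \textup{(A1)} and \textup{(A2)}, $\Lambda$ has a conic neighbourhood on which the backward flow of $p_\out$ converges uniformly to $\Lambda$. If \textup{(A3)} also holds, then every backward trajectory starting in $\mathcal Z$ converges to $\Lambda$, and every forward trajectory starting in $\mathcal Z\setminus\Lambda$ enters $\Sigma_-$.
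\end{lemm}

\begin{proof}
For $\ell$ the integral of $\kappa$ along the path, the backward flow of $p_0$ multiplies $r$ by $e^{-\ell}$ and $\xi$ by $e^\ell$. By the bounds in the last proof, the new $\eta$ has size at most $Ce^{\theta\ell}(|\eta|+|r\xi|)$. So near $\Lambda$ this flow multiplies $\rho$ by at most $Ce^{-(1-\theta)\ell}$. By \eqref{e}, adding $e$ changes the equations for $(r,\eta/\xi)$ by $O(\rho^2)$ and the equation for $y$ by $O(\rho)$. Hence, for a fixed large time, the backward flow of $p_\out$ at least halves $\rho$ near $\Lambda$. This is the first claim.

Under (A3), $\mathcal Z$ is compact and backward invariant. The backward limit set of a trajectory consists of trajectories lying over $S$. A null geodesic in a null hypersurface is a generator, so these lie in $\Lambda$.

Finally, suppose that a forward trajectory stays in $\mathcal Z$. Its limit set is closed and invariant, so it meets $\Lambda$. The trajectory therefore visits the neighbourhood above at arbitrarily late times. Flowing back from these times shows that it started in $\Lambda$.
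\end{proof}

In Example 2 the unperturbed flow has $\mathcal Z=\Lambda$. The halving of $\rho$ is stable under $C^2$-small perturbations of $v$ which keep the horizon. After such a perturbation $\mathcal Z$ lies in the neighbourhood of the lemma, and (A3) follows.

We next diagonalize $H_0$. For $w\in C_c^\infty(Y_+)$ put
\[
(\mathcal Fw)(\omega):=(2\pi)^{-1/2}\int_\RR e^{i\omega t}\,(U_0(t)w)|_{r=1}\,dt .
\]

\begin{lemm}\label{energy}
The map $\mathcal F$ extends to a unitary operator $L^2(Y_+;F)\to L^2(\RR_\omega;\hh)$. It conjugates $H_0$ to multiplication by $\omega$, and $K$ to $\int^\oplus K_\omega\,d\omega$.
\end{lemm}

\begin{proof}
Every integral curve of $\kappa r\partial_r+X$ in $Y_+$ crosses $\{r=1\}$ exactly once, and the flux density there is $\kappa\,dy$. Hence $w\mapsto(U_0(t)w)|_{r=1}$ is unitary onto $L^2(\RR_t;\hh)$. It conjugates $U_0$ to translation. This gives the first two claims.

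The operator $K_\omega$ generates unitary transport along $\pm X/\kappa$, so it is essentially self-adjoint on smooth sections. Since $K$ commutes with $U_0$ and $K=\kappa^{-1}(H_0-L)$, we have $\mathcal FKw=K_\omega\mathcal Fw$ for $w\in C_c^\infty(Y_+)$. These $w$ form a core for $K$, and the last claim follows.
\end{proof}

The Planck factors come from the following classical identities.

\begin{lemm}\label{gamma}
For $w\in L^2(Y_+;F)$, extended by zero to $Y$,
\[
\|\one_{D_r<0}w\|^2=\langle(1+e^{2\pi K})^{-1}w,w\rangle .
\]
If $\varphi\in C_c^\infty(Y)$ vanishes for $r\leq0$ and $w=r^{-1/2}\varphi$, then
\[
\big\|\one_{\pm D_r>0}|D_r|^{1/2}\varphi\big\|^2=\Big\langle\frac{\pm K}{1-e^{\mp2\pi K}}w,w\Big\rangle .
\]
\end{lemm}

\begin{proof}
The Mellin transform diagonalizes $K$, with generalized eigenfunctions $r_+^{-1/2+ik}$. The Fourier transform of $r_+^{a-1+ik}$ is $\Gamma(a+ik)(i\xi)^{-a-ik}$ for $\xi\neq0$. For $\pm\xi>0$ its modulus is $|\Gamma(a+ik)|e^{\pm\pi k/2}|\xi|^{-a}$. Apply Plancherel's formula in $\log|\xi|$, with $a=\frac12$ and $a=1$, and use $|\Gamma(\frac12+ik)|^2=\pi/\cosh\pi k$ and $|\Gamma(1+ik)|^2=\pi k/\sinh\pi k$.
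\end{proof}

\section{Wave operator}\label{wo}

On the collar we split $\mathcal E=F_+\oplus F_-$ into the eigenbundles on which $\gamma(dr)=\pm c$. We identify $F_\pm$ unitarily with pullbacks from $S$. Multiplying sections by a positive function, we replace the Riemannian volume by $dr\,dy$. Sections of $F$ supported in the collar are thus regarded as sections of $F_+\subset\mathcal E$.

Since $\gamma(\eta)$ anticommutes with $\gamma(dr)$, and by \eqref{kappa},
\[
H=\begin{pmatrix}H_{++}&\mathcal D^*\\ \mathcal D&-2cD_r+H_{--}\end{pmatrix},\qquad H_{\pm\pm}\in\Db^1 .
\]
Here $\mathcal D$ has symbol $\gamma(\eta)$ and contains no derivative in $r$. We write $H_{++}$ in terms of the $M_j$ and freeze the coefficients at $r=0$. The result is a symmetric operator $H_0=\kappa K+L$, where $L$ has symbol $X\cdot\eta$. This defines the operator \eqref{L}, and
\begin{equation}\label{freeze}
H_{++}-H_0\in r\Db^1 .
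\end{equation}

\begin{lemm}\label{J1}
Put $J_1\varphi:=(D_r\varphi,(2c)^{-1}\mathcal D\varphi)$. Then $HJ_1-J_1H_1\in\Db^2$.
\end{lemm}

\begin{proof}
By \eqref{conj}, the first component is $(H_{++}-H_0)D_r+\mathcal D^*(2c)^{-1}\mathcal D$. It lies in $\Db^2$ by \eqref{freeze}. Modulo $\Db^2$, the second component is $\mathcal DD_r-2cD_r(2c)^{-1}\mathcal D$. This lies in $\Db^1$, because $\mathcal D$ is tangential.
\end{proof}

Fix a cutoff $\chi_0$ supported in the collar and equal to $1$ near $S$.

\begin{prop}\label{W}
The strong limit $W:=\lim_{s\to+\infty}U(s)\chi_0U_0(-s)$ exists. It is an isometry $L^2(Y;F)\to L^2(\Sigma;\mathcal E)$, it does not depend on $\chi_0$, and $U(t)W=WU_0(t)$. If $f$ is supported in $\overline\Sigma_+$, then $W^*f\in L^2(Y_+;F)$.
\end{prop}

\begin{proof}
We use Cook's method. Functions $w=D_r\varphi$ with $\varphi\in C_c^\infty(Y;F)$ are dense. For large $s$, $V(s)\varphi$ is supported where $\chi_0=1$. Lemmas \ref{decay} and \ref{J1} give
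\[
\|\partial_s(U(s)J_1V(s)\varphi)\|+\|J_1V(s)\varphi-U_0(-s)w\|\leq C\|V(s)\varphi\|_2\leq Ce^{-\delta s}.
\]
So the limit exists. The next three claims follow from $(1-\chi_0)U_0(-s)w\to0$. If $w$ is supported in $r\leq0$, then $U(s)\chi_0U_0(-s)w$ is supported in $\overline\Sigma_-$. Hence $Ww$ is orthogonal to $f$, which proves the last claim.
\end{proof}

\begin{lemm}\label{state}
If $\Gamma$ is regular, then $\Gamma(s)W\to W\one_{D_r<0}$ strongly as $s\to+\infty$.
\end{lemm}

\begin{proof}
We may assume that $\chi_0(\Gamma-\Pi)\chi_0$ is compact. On $\Lambda$, the symbol of $\Pi$ restricted to $F$ is $\one_{\xi<0}$. We apply Lemma \ref{symb} to $\chi_0\Pi\chi_0D_r$ and $V(s)\varphi$, and use Lemma \ref{decay}. For $w=D_r\varphi$, and then by density for all $w$, we get
\[
\chi_0\Pi\chi_0U_0(-s)w-U_0(-s)\one_{D_r<0}w\to0 .
\]
The functions $u_s:=\chi_0U_0(-s)w$ tend weakly to zero. Hence $\langle\Gamma u_s,u_s\rangle\to\|\one_{D_r<0}w\|^2$.

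If $\one_{D_r<0}w=0$, then $0\leq\Gamma\leq1$ gives $\Gamma u_s\to0$. If $\one_{D_r<0}w=w$, the same argument gives $(1-\Gamma)u_s\to0$. Since $u_s-U(-s)Ww\to0$, the lemma follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}, parts \textup{(1)} and \textup{(2)}]
Let $\mathcal H_S$ be the range of $W$ and put $\bA f:=\mathcal FW^*f$. The identities in (1) follow from Proposition \ref{W} and Lemma \ref{energy}. If $w\in L^2(Y_+;F)$, then $f_s:=\chi_0U_0(-s)w$ is supported in $\overline\Sigma_+$, and $e^{-i\omega s}\bA f_s\to\mathcal Fw$. This proves density.

Write $f=Ww+f^\perp$ with $w=W^*f$. By Lemma \ref{state}, $\Gamma(t)Ww$ converges to an element of $\mathcal H_S$, so the cross terms tend to zero. Thus
\[
\langle\Gamma(t)f,f\rangle=\|\one_{D_r<0}w\|^2+\langle\Gamma(t)f^\perp,f^\perp\rangle+o(1).
\]
Lemmas \ref{gamma} and \ref{energy} now give \eqref{main}.
\end{proof}

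\section{Perturbed transport equation}\label{pe}

So far we have shown that solutions of the model give solutions of the field equation. For the converse we have to include the symbol $e$ of \eqref{e}. It has order one, so it cannot be treated by Duhamel's formula.

Write $e=\sum e_{jk}\mu_j\mu_k$ near $\Lambda$, with $e_{jk}$ of degree $-1$. Let $\chi_\varepsilon:=\chi_1(\rho^2/\varepsilon^2)$, where $\chi_1\in C_c^\infty(\RR;\RR)$ equals $1$ on $[-1,1]$. Let $E$ be the symmetric part of $\sum\Op(\chi_\varepsilon e_{jk})M_jM_k$. Then
\begin{equation}\label{E}
E\in\Psi^{-1}\Db^2,\qquad\sigma(E)=\chi_\varepsilon e,\qquad\|E\varphi\|_{H^1}\leq C_\varepsilon\|\varphi\|_2 .
\end{equation}
Put $\mathcal P:=\partial_s-i(H_1+E)$.

\begin{prop}\label{apriori}
If $\varepsilon$ is small, there is $C$ with the following property. For $m=0,1,2$, all $s_0<s_1$, and all smooth $\varphi(s)$ supported in the collar,
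\[
\sup_{[s_0,s_1]}\|\varphi\|_m+\int_{s_0}^{s_1}\|\varphi\|_m\,ds\leq C\|\varphi(s_0)\|_m+C\int_{s_0}^{s_1}\|\mathcal P\varphi\|_m\,ds .
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $Z$ be a product of $m\in\{1,2\}$ operators in $\Db^1$ whose coefficients do not depend on $r$ and whose principal symbols are scalar and real. We claim that
\begin{equation}\label{comm}
\|[Z,E]\varphi\|\leq C\varepsilon\|\varphi\|_m+C_\varepsilon\|\varphi\|_{m-1},
\end{equation}
where $C$ does not depend on $\varepsilon$.

Let $m=1$ and $z=\sigma(Z)$. Each $\{z,\mu_j\}$ is a combination of the $\mu_k$ with smooth coefficients. Hence $\{z,\rho^2\}=O(\rho^2)$, and $\{z,\chi_\varepsilon\}$ is bounded uniformly in $\varepsilon$. By Leibniz's rule,
\[
\{z,\chi_\varepsilon e\}=\sum_jc_j\mu_j,
\]
where $c_j$ is smooth of degree $0$. Each term of $c_j$ contains a factor $\mu_k$ and is supported where $\rho\leq C\varepsilon$. So $|c_j|\leq C\varepsilon$, and
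\[
\|\Op(c_j)\psi\|\leq C\varepsilon\|\psi\|+C_\varepsilon\|\psi\|_{H^{-1}} .
\]
Since $[Z,E]+i\sum\Op(c_j)M_j\in\Psi^0$, we get \eqref{comm} for $m=1$. For $m=2$ and $Z=Z'Z''$ we write
\[
[Z'Z'',E]=[Z',E]Z''+[Z'',E]Z'+[Z',[Z'',E]].
\]
The last term is in $\Psi^1$, and its symbol vanishes on $\Lambda$. It is bounded by $C_\varepsilon\|\varphi\|_1$ because of \eqref{taylor}.

\textbf{Step 2.} Since $H_0$ and $E$ are symmetric,
\[
\partial_s\|\varphi\|^2\leq-2\langle\kappa\varphi,\varphi\rangle+2\|\mathcal P\varphi\|\|\varphi\| .
\]
This gives the case $m=0$.

Let $m\in\{1,2\}$. By Lemma \ref{decay} we can fix $T$ with $\|V(T)\varphi\|_m\leq\frac12\|\varphi\|_m$. Put
\[
Q(\varphi):=\int_0^T\|V(\tau)\varphi\|_m^2\,d\tau=\sum_{|\alpha|\leq m}\int_0^T\|Z_{\alpha,\tau}\varphi\|^2d\tau,
\]
where $Z_{\alpha,\tau}:=U_0(\tau)M^\alpha V(\tau)$. Then $Q(\varphi)$ is comparable to $\|\varphi\|_m^2$. For $|\alpha|\geq1$, $Z_{\alpha,\tau}$ is a product of $|\alpha|$ operators as in Step 1, uniformly for $\tau\in[0,T]$. For $|\alpha|=0$ it is a function on $S$, and its commutator with $E$ is in $\Psi^0$.

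We differentiate $Q(\varphi(s))$, using $\partial_s\varphi=iH_1\varphi+iE\varphi+\mathcal P\varphi$. The first term contributes $\|V(T)\varphi\|_m^2-\|\varphi\|_m^2$. As $E$ is symmetric, the second contributes only through the commutators $[Z_{\alpha,\tau},E]$. By \eqref{comm},
\[
\partial_sQ\leq(-\tfrac34+C\varepsilon)\|\varphi\|_m^2+C_\varepsilon\|\varphi\|_m\big(\|\varphi\|_{m-1}+\|\mathcal P\varphi\|_m\big).
\]
For small $\varepsilon$ we obtain
\[
\partial_s\sqrt Q+C^{-1}\sqrt Q\leq C\big(\|\varphi\|_{m-1}+\|\mathcal P\varphi\|_m\big).
\]
Integration and induction on $m$ finish the proof.
\end{proof}

From now on $\varepsilon$ and $E$ are fixed.

\section{Asymptotic completeness}\label{ac}

We first improve $J_1$. Near $\Lambda$, the eigenspace of $\sigma(H)$ with eigenvalue $p_\out$ is the range of
\[
j:=\Big(\xi,\ \frac{\gamma(\eta)}{c+|\zeta|/|\xi|}\Big):F\to F_+\oplus F_- .
\]
The difference $j-\sigma(J_1)$ vanishes to second order on $\Lambda$. Let $\Theta\in\Psi^0$ have scalar principal symbol, be microlocally the identity near $\Lambda$, and be microsupported in $\{\rho<\varepsilon\}$. Choose $J_2\in\Psi^{-1}\Db^2$ with symbol $j-\sigma(J_1)$ on this set, and put $J:=(J_1+J_2)\Theta$.

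\begin{prop}\label{key}
For $\varphi_0\in H^1(Y;F)$ supported in the collar,
\[
\|(1-WW^*)J\varphi_0\|\leq C\|\varphi_0\|_1 .
\]
\end{prop}

\begin{proof}
Put $R:=HJ-J(H_1+E)$. Its symbol of order two is $(\sigma(H)-p_\out)j\,\sigma(\Theta)=0$, so $R\in\Psi^1$. We also have
\[
R=(HJ_1-J_1H_1)\Theta+J_1[H_1,\Theta]+HJ_2\Theta-J_2\Theta H_1-JE .
\]
Each term lies in $\Psi^0\Db^2$. For the first this is Lemma \ref{J1}, and the second is microsupported away from $\Lambda$. Lemma \ref{symb} therefore gives
\begin{equation}\label{Rest}
\|R\varphi\|\leq C\|\varphi\|_1,\qquad\|J\varphi-D_r\varphi\|\leq C\|\varphi\|_1 .
\end{equation}

By density we may assume that $\varphi_0$ is smooth. Solve the symmetric hyperbolic equation $\mathcal P\varphi=0$ with $\varphi(0)=\varphi_0$. The solution is smooth. It stays in the collar for $s\geq0$, since $E$ is supported there and $V(s)$ moves supports towards $r=0$. By Proposition \ref{apriori},
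\[
\int_0^\infty\|\varphi\|_1ds\leq C\|\varphi_0\|_1,\qquad\int_0^\infty\|\varphi\|_2ds<\infty .
\]
By \eqref{conj} and \eqref{E}, $(\partial_s-iH_0)D_r\varphi=iD_rE\varphi$ is integrable with values in $L^2$. Hence $U_0(s)D_r\varphi(s)$ converges to some $w$.

Choose $s_j\to\infty$ with $\|\varphi(s_j)\|_1\to0$. By \eqref{Rest}, $U(s_j)J\varphi(s_j)\to Ww$. Since $\partial_s(U(s)J\varphi)=-iU(s)R\varphi$, we conclude that
\[
\|J\varphi_0-Ww\|\leq\int_0^\infty\|R\varphi\|\,ds\leq C\|\varphi_0\|_1 .\qedhere
\]
\end{proof}

The operator $H$ is not elliptic, so bounded sets in its domain are not locally compact. The next lemma shows that compactness fails only in the direction of $\mathcal H_S$.

\begin{lemm}\label{compact}
Suppose that \textup{(A3)} holds. Let $u_j$ be supported in a fixed compact subset of $\overline\Sigma_+$, and suppose that $u_j\to0$ and $Hu_j\to0$ weakly in $L^2$. Then $\|(1-WW^*)u_j\|\to0$.
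\end{lemm}

\begin{proof}
Let $G,G_1\in\Psi^{-1}$ have symbols $\xi^{-1}\pi_+$ and $-(2c\xi)^{-1}$ near $\Lambda$, where $\pi_\pm$ are the projections onto $F_\pm$. On $\Lambda$ we have $\sigma(JG)=\pi_+$ and $\sigma(G_1H)=\pi_-$. So the symbol of $1-JG-G_1H$ vanishes on $\Lambda$, and so do the symbols of the operators $M_kG$. Denote these finitely many operators of order zero by $B_l$. By Proposition \ref{key}, for $u$ in the domain of $H$,
\[
\|(1-WW^*)u\|\leq C\sum_l\|B_lu\|+C\|Gu\|+\|G_1Hu\| .
\]
We apply this to $U(-s)u_j$ with $s\geq0$ fixed. The left side does not depend on $s$. The last two terms tend to zero as $j\to\infty$, since $G$ and $G_1$ are compact.

Pass to a subsequence along which $U(-s)u_j$ has a microlocal defect measure \cite{pgerard} for every $s\geq0$, and let $\nu_s$ be its trace. This is possible because the pairings with operators of scalar symbol are equicontinuous in $s$. Since $HU(-s)u_j$ is bounded, $\nu_s$ is supported in $\mathcal Z$, and every matrix-valued defect measure is polarized in $\ker\sigma(H)$.

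Near a point of $\mathcal Z$, let $p$ be the eigenvalue of $\sigma(H)$ which vanishes there and let $\pi$ be its eigenprojection. For a scalar symbol $a$, differentiating $\sigma(H)\pi=p\pi$ gives $\pi\{\sigma(H),a\}\pi=\{p,a\}\pi$. Hence $\partial_s\int a\,d\nu_s=-\int\{p,a\}\,d\nu_s$. So $\nu_s$ is the image of $\nu_0$ under the backward flow $\Psi_{-s}$ on $\mathcal Z$. We obtain
\[
\limsup_j\|(1-WW^*)u_j\|^2\leq C\sum_l\int|\sigma(B_l)|^2\circ\Psi_{-s}\,d\nu_0 .
\]
By Lemma \ref{geod} and dominated convergence, the right side tends to zero as $s\to\infty$. The argument applies to any subsequence, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}, parts \textup{(3)} and \textup{(4)}]
The eigenprojection $\one_{\{\omega\}}(H)f$ is the Ces\`aro limit of $e^{-i\omega s}U(-s)f$, so it is supported in $\overline\Sigma_+$. By the assumption on $f$, it vanishes. Thus $f$ lies in the continuous subspace of $H$. Approximating $f$ by its averages $\tau^{-1}\int_0^\tau U(-s)f\,ds$, we may assume that $f$ is also in the domain of $H$.

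Put $u:=U(-s)f$ and $u^\perp:=U(-s)f^\perp$. We may take $\chi$ real and equal to $1$ near $S$. By Lemma \ref{compact}, $(1-WW^*)\chi^2$ is compact on the sections in the domain of $H$ which are supported in $\overline\Sigma_+$, with the graph norm. The RAGE theorem \cite{rs}, applied in the graph norm, gives
\begin{equation}\label{rage}
\frac1T\int_0^T\|(1-WW^*)\chi^2u\|^2ds\to0 .
\end{equation}
Next,
\[
\|\chi u^\perp\|^2=\langle(1-WW^*)\chi^2u,u^\perp\rangle+\langle(1-\chi^2)WW^*u,u^\perp\rangle .
\]
The last term tends to zero, because $WW^*u=U(-s)WW^*f$ concentrates at $S$. This proves (3).

If $\overline\Sigma_+$ is compact, take $\chi=1$ on it. The integrand in \eqref{rage} is then $\|f^\perp\|^2$, so $f^\perp=0$. The operator $H_0$ has no eigenvalues, so eigenfunctions of $H$ are orthogonal to $\mathcal H_S$. An infinite orthonormal sequence of them, supported in $\overline\Sigma_+$ and with bounded eigenvalues, would contradict Lemma \ref{compact}. This proves (4).
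\end{proof}

\section{Klein--Gordon fields}\label{kg}

In this section $F$ is trivial and $L=-i(X+\frac12\Div X)$. The volume density of $g$ with respect to $dt\,dr\,dy$ is $\mathfrak m=c^{-1}(1+O(r))$. By \eqref{kappa},
\[
\mathfrak mg^{rr}=2\kappa r+O(r^2),\qquad\mathfrak mg^{rt}=1+O(r),\qquad\mathfrak mg^{ry}=X+O(r).
\]
Writing $\Box_g$ in divergence form, and counting $D_t$ among the generators of $\Db$, we obtain
\begin{equation}\label{normal}
P-2cD_r(D_t+H_{1/2})\in\Db^2 .
\end{equation}
We call a function on $(-\infty,0)\times\Sigma$ \emph{negligible} if all its derivatives are integrable in $t$ with values in $L^2_{\rm loc}(\Sigma)$. Such a function tends to zero in $C^\infty(\Sigma)$ as $t\to-\infty$.

\begin{lemm}\label{away}
Let $u$ be as in Theorem \ref{t2}. If $B$ is a pseudodifferential operator on $\Sigma$ with compactly supported kernel, microsupported away from $\Lambda$, then $Bu$ is negligible.
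\end{lemm}

\begin{proof}
Consider the translates $u(\cdot-T)$, $T\in\mathbb N$, on a fixed bounded region of spacetime. Every $\partial_t^ju$ satisfies (A4). By Sobolev's inequality in $t$, for each $j$ the $L^2_tH^{-N}_x$ norms of $\partial_t^ju(\cdot-T)$ on this region are summable in $T$. We show that finitely many of these norms control any Sobolev norm of $u(\cdot-T)$, microlocally near any covector $(\tau,\zeta)$ with $\tau\neq0$ or $\zeta\notin\Lambda$.

If $\tau\neq0$, we use the ellipticity of $D_t^j$. If $\tau=0$ and the covector is not characteristic, we use the ellipticity of $P$. Otherwise, by Lemma \ref{geod}, the covector lies over $\Sigma_-$ or its forward bicharacteristic reaches $\Sigma_-$. There $u(\cdot-T)$ vanishes for large $T$, and we use H\"ormander's propagation estimate \cite{hormander}. The constants do not depend on $T$, since $P$ is stationary. A microlocal partition of unity and summation over $T$ give the lemma.
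\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For polynomials in $D_t$ with pseudodifferential coefficients, we write $\equiv$ for equality microlocally near $\Lambda$. By Lemma \ref{away}, this is enough for computing with $u$ modulo negligible functions. For the same reason we may replace $\chi$ by $\chi_0$.

\textbf{Step 1. Reduction to first order.}
Since $p_\inn\neq p_\out$, the standard factorization of strictly hyperbolic operators gives $H_\inn,H_\out\in\Psi^1$, independent of $t$ and with symbols $p_\inn,p_\out$ near $\Lambda$, such that
\[
P\equiv-(D_t+H_\inn)(D_t+H_\out).
\]
Put $z:=(D_t+H_\out)u$ and let $G_1\in\Psi^{-1}$ be a parametrix of $H_\inn$ near $\Lambda$. For every $j$, $z-(-G_1D_t)^jz$ is negligible. All time derivatives of $z$ are integrable with values in $H^{-N-1}_{\rm loc}$, and $G_1^j$ gains $j$ derivatives. So $z$ is negligible.

By \eqref{e} and \eqref{E}, $H_\out\equiv H_{1/2}+E+B$ with $B\in\Psi^0$. Comparing the terms without $D_t$ in the factorization and in \eqref{normal}, we find
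\[
2cD_r(E+B)\equiv(H_\inn+2cD_r)H_\out\quad\text{modulo }\Db^2 .
\]
Both factors on the right have symbols vanishing on $\Lambda$. By \eqref{taylor} and \eqref{E}, $\|D_rB\varphi\|\leq C\|\varphi\|_2$. Lemma \ref{symb} shows that $\sigma(B)|_\Lambda=0$.

\textbf{Step 2. Conormal estimates.}
Choose $G\in\Psi^{-1/2}$ and $G'\in\Psi^{1/2}$, microsupported near $\Lambda$, with $G\equiv|D_r|^{-1/2}$ and $G'\equiv|D_r|^{1/2}$. Put $\psi(s):=Gu(-s)$. Then $\chi_0u(-s)-G'\psi(s)$ is negligible. By \eqref{conj} and Step 1,
\[
\mathcal P\psi=iB'\psi+\text{negligible},\qquad B':=([G,E]+GB)G'\in\Psi^0 .
\]
The symbol of $B'$ vanishes on $\Lambda$, because $\sigma(B)$ and $de$ do.

Given $\delta_1>0$, we can change $B'$ away from $\Lambda$ so that $|\sigma(B')|\leq\delta_1$. This only adds a negligible term. Then
\[
\|B'\psi\|_m\leq C\delta_1\|\psi\|_m+C_{\delta_1}\|\psi\|_{m-1},\qquad m=0,1,2,
\]
where $\|\psi\|_{-1}$ stands for $\|\psi\|_{H^{-N}}$, which is integrable by (A4). For small $\delta_1$, the first term can be absorbed in Proposition \ref{apriori}. Induction on $m$ gives $\int_0^\infty\|\psi\|_2ds<\infty$. In particular $\|\mathcal P\psi\|_2$ is integrable. Applying the proposition again, from times $s_0\to\infty$ at which $\|\psi(s_0)\|_2\to0$, we get $\|\psi(s)\|_2\to0$.

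\textbf{Step 3. The radiation field.}
Modulo negligible terms, $(D_t+H_{1/2})\chi_0u=-(E+B)G'\psi$. By \eqref{E} and \eqref{taylor}, the $H^{1/2}$ norm of the right side is at most $C\|\psi\|_2$. Put $w(s):=|D_r|^{1/2}\chi_0u(-s)$. By \eqref{conj}, $(\partial_s-iH_0)w$ is integrable with values in $L^2(Y)$. Hence
\[
U_0(s)w(s)=|D_r|^{1/2}\varphi_s,\qquad\varphi_s:=e^{-isH_{1/2}}\chi_0u(-s),
\]
converges in $L^2(Y)$. The functions $\varphi_s$ are smooth, compactly supported, and vanish for $r\leq0$. By Lemma \ref{gamma}, $r^{-1/2}\varphi_s$ converges to some $w_\infty$ in the form domain of $K\coth\pi K\geq1/\pi$. We put $\bA u:=\mathcal Fw_\infty$. Since $U_0$ commutes with $\one_{\pm D_r>0}$,
\begin{equation}\label{pm}
\|\one_{\pm D_r>0}w(s)\|^2\to\int_\RR\Big\langle\frac{\pm K_\omega}{1-e^{\mp2\pi K_\omega}}\bA u,\bA u\Big\rangle_\hh d\omega .
\end{equation}

\textbf{Step 4. The state.}
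Since $G'\equiv|D_r|^{1/2}$ and $\|\psi(s)\|_1\to0$, we have $w(s)-|D_r|\psi(s)\to0$ in $L^2$. Thus $\psi(s)$ is bounded in $H^1$ and tends to zero in $L^2$. By Step 1, $u_1=i(v\cdot D-H_\out)u$ modulo negligible terms. It follows that $\chi_0\mathbf u(-s)\to0$ weakly in $H^{1/2}\times H^{-1/2}$. So the compact form in \eqref{regb} does not contribute to the limit, and we may replace $\langle D\rangle^{\pm1/2}$ by operators supported in the collar.

Modulo negligible terms,
\[
\mathfrak m^{1/2}\big(\langle D\rangle^{1/2}\chi_0u_0\pm i\langle D\rangle^{-1/2}\chi_0u_1\big)=R_\pm\psi,\qquad R_\pm\in\Psi^1 .
\]
On $\Lambda$ we have $v\cdot\zeta-p_\out=-c\xi$, $|\zeta|=c|\xi|$ and $\mathfrak m=c^{-1}$. Hence $\sigma(R_\pm)|_\Lambda=|\xi|\pm\xi$. By Lemma \ref{symb},
\[
R_\pm\psi(s)-2\cdot\one_{\pm D_r>0}w(s)\to0 .
\]
Up to terms tending to zero, $\mathcal N(\chi_0\mathbf u(-s))$ equals $\frac12\|R_-\psi\|^2$, and $q(\chi_0\mathbf u(-s))$ equals $\frac12\|R_+\psi\|^2-\frac12\|R_-\psi\|^2$. Both formulas now follow from \eqref{pm}. If $\overline\Sigma_+$ is compact, we take $\chi=1$ on it.
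\end{proof}

\section{The temperature}\label{temp}

The group $e^{-isK_\omega}$ is unitary on $\hh$ and transports sections along the flow of $-X/\kappa$. That flow has the same orbits as $\Phi_t$.

\begin{proof}[Proof of Theorem \ref{t3}]
(1). The Fermi function is injective. So $(1+e^{2\pi K_\omega})^{-1}$ commutes with multiplication by all smooth functions if and only if $e^{-isK_\omega}$ does, that is, if and only if $X=0$. In that case $K_\omega=(\omega-b(y))/\kappa(y)$.

(2). Since $e^{-isK_\omega}\varphi_\omega$ is a unimodular multiple of $\varphi_\omega$, the measure $\kappa|\varphi_\omega|^2dy$ is invariant under the flow of $X/\kappa$. Equivalently, $|\varphi_\omega|^2dy$ is invariant under $\Phi_t$. From $K_\omega-K_{\omega'}=(\omega-\omega')\kappa^{-1}$ we get
\[
(k(\omega)-k(\omega'))\langle\varphi_\omega,\varphi_{\omega'}\rangle_\hh=(\omega-\omega')\langle\kappa^{-1}\varphi_\omega,\varphi_{\omega'}\rangle_\hh .
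\]
Letting $\omega'\to\omega$ gives the formula.

(3). The operator $K_\omega$ is elliptic, so its spectrum is discrete. There is $\psi\in C^\infty(S;\RR)$ with $X\psi=\kappa-\bar\kappa$. The equation $K_\omega\varphi=k\varphi$ is equivalent to
\[
L(e^{ik\psi}\varphi)=(\omega-k\bar\kappa)e^{ik\psi}\varphi .
\]
Hence $k$ is an eigenvalue exactly when $\omega-k\bar\kappa$ is an eigenvalue of $L$.

(4). Let $\varphi\neq0$ be supported in a small neighbourhood of a wandering point. Then $s\mapsto\langle e^{-isK_\omega}\varphi,\varphi\rangle_\hh$ is continuous and compactly supported. The spectral measure of $\varphi$ therefore has an entire, nonzero density, and its support is $\RR$. The nonwandering set is closed and has measure zero, so such sections span a dense subspace of $\hh$.
\end{proof}

\end{document}
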